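\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\bars}{\operatorname{bars}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\don}[1]{#1_{\square}}
\newcommand{\rec}[1]{{}^{\square}\!#1}

\title{On deciding diagram lemmas in double and triple complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a lemma about double complexes which can be stated in terms of elements, the given maps and zero holds for groups, and in every homological category, as soon as it holds for vector spaces over one field. We also show that Bergman's Salamander Lemma proves every true implication among vanishing conditions on its homology objects.

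For triple complexes, an exactness lemma holds in all abelian categories if it holds for vector spaces over one field, and its truth can be decided in polynomial time. For five-fold complexes both assertions fail, and the problem is undecidable.
\end{abstract}

\section*{Introduction}

Bergman \cite{B} derived the familiar diagram lemmas of homological algebra from a single six-term exact sequence, the Salamander Lemma. He wished for a comparable tool for non-abelian groups \cite[\S7.4]{B}, and he left open what a theory of triple complexes would look like \cite[\S7.2]{B}. Behind both points lies one question: which diagram lemmas are true?

For diagrams of arbitrary shape no algorithm can tell, by a theorem of Hutchinson \cite{Hu}. Outside abelian categories, the classical lemmas have been established one at a time \cite{Bo,BB,DGJRV,PV}, and the Salamander Lemma itself is known under normality hypotheses \cite{Go}. We shall see that for complexes much more can be said.

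After the definitions in \S\ref{S.defs}, we show in \S\ref{S.sal} that the Salamander Lemma is complete for the vanishing of homology objects of double complexes (Theorem~\ref{T.sal}).

In \S\ref{S.nonab} we prove our first main result, Theorem~\ref{T.double}. \emph{Every} lemma about double complexes whose hypotheses and conclusion are element-chasing statements, and which is true for vector spaces over one field, is true in all homological categories. These include groups, non-unital rings, Lie algebras, loops and topological groups. No normality hypotheses have to be added, and truth can be tested on an explicit finite list of complexes.

Triple complexes have wild representation type \cite{KQ}, and the analogue of that theorem is false for them. Our second main result, Theorem~\ref{T.triple}, is that their \emph{exactness} lemmas can nevertheless be completely determined. Whatever pattern of exactness occurs in a bounded triple complex in some abelian category occurs for vector spaces over every field, and a polynomial-time algorithm decides which lemmas hold. The proof occupies \S\S\ref{S.bars}--\ref{S.triple}.

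In \S\ref{S.five} we show that exactness lemmas for five-fold complexes depend on the characteristic and are undecidable. We have not been able to settle the case of four-fold complexes. That question, some limiting examples, and the sources of our methods are discussed in \S\ref{S.notes}.

\section{Definitions}\label{S.defs}

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We order $\Z^n$ coordinatewise, call its points \emph{positions}, and call the sum $|p|$ of the coordinates of $p$ its \emph{level}. An \emph{$n$-fold complex} consists of objects $A_p$ and maps $\delta_i:A_p\to A_{p+e_i}$ with $\delta_i\delta_i=0$ and $\delta_i\delta_j=\delta_j\delta_i$. It is \emph{bounded} if only finitely many $A_p$ are nonzero. In an abelian category we may change signs to make the $\delta_i$ anticommute, and we do so when convenient. The letter $k$ denotes an arbitrary field.

A \emph{homological category} \cite{BB} is a pointed regular category in which the Short Five Lemma holds. Abelian categories are examples. In any regular category one may argue with elements about formulas built from equations, conjunction and $\exists$. Beyond this, we shall use only two properties of homological categories \cite[Chapters 2--4]{BB}.
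\begin{itemize}
\item[(H1)] If $g:E\to Q$ is a morphism, and a subobject $S\subseteq E$ satisfies $S\supseteq\Ker g$ and $g(S)=g(E)$, then $S=E$.
\item[(H2)] Every relation $R$ satisfies $RR^\circ R=R$, where $R^\circ$ is the converse relation.
\end{itemize}
The first is a case of the Short Five Lemma, and the second is the Mal'cev property.

\begin{definition}
An \emph{exactness statement} asserts, for a given position $p$, either that $A_p=0$, or that $A$ is exact at $p$ in a given direction $i$ (the image of $\delta_i$ in $A_p$ is the kernel of $\delta_i$). An \emph{exactness lemma} consists of finitely many exactness statements as hypotheses, and one as conclusion. It \emph{holds} in a category if every complex in that category which satisfies the hypotheses satisfies the conclusion.
\end{definition}

A lemma mentions only finitely many positions. If we replace by zero all objects outside a box containing these positions and their neighbours, nothing changes; so only bounded complexes need be considered. Conversely, finitely many hypotheses suffice to confine a complex to a given finite set: surround the set by a larger box, declare the other objects in that box to be zero, and discard what lies outside. In speaking of running times, we suppose coordinates written in unary.

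\begin{definition}
A \emph{chase statement} is a formula
\begin{equation}\label{d.chase}
\forall x_1\dots x_r\ \bigl(\varphi\ \Rightarrow\ \exists y_1\dots y_s\ \psi\bigr).
\end{equation}
Here each variable ranges over a specified $A_p$, and $\varphi,\psi$ are finite conjunctions of equations between terms formed from the variables and $0$ by applying the $\delta_i$. (The $y$'s do not occur in $\varphi$.) A \emph{chase lemma} consists of finitely many chase statements as hypotheses, and one as conclusion.
\end{definition}

Exactness statements are chase statements. The assertion that a square is a pullback can be expressed by chase statements. So can the assertions that the relation obtained by chasing along a given path is everywhere defined, is single-valued, and has a given kernel or image. Thus the Snake Lemma, including the existence of its connecting map, is a conjunction of chase lemmas. What a chase statement may not mention is the group operation. Some such restriction is needed if we want to pass from abelian groups to groups, as the law $x+y=y+x$ shows.

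\begin{definition}
A \emph{staircase} in $\Z^2$ is the set of all positions on two consecutive levels. Those on the lower level are its \emph{sources} and the others its \emph{sinks}; they alternate along an infinite path. A \emph{zigzag} is a nonempty interval of this path, finite unless we say otherwise, and a \emph{dot} is a zigzag with one position. A \emph{square} is a set $\{p,\,p+e_1,\,p+e_2,\,p+e_1+e_2\}$. Squares and zigzags will be called \emph{shapes}.

For a shape $T$ and an object $M$, the double complex $M\otimes T$ has $M$ at the positions of $T$, identity maps between adjacent positions of $T$, and zero elsewhere.
\end{definition}

\section{The Salamander Lemma is complete}\label{S.sal}

In this section we work in abelian categories. At each object $A$ of a double complex there are the horizontal and vertical homology objects $A^h$ and $A^v$, and Bergman's \emph{donor} and \emph{receptor}
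\[
\don A=\Ker\delta_1\delta_2/(\operatorname{Im}\delta_1+\operatorname{Im}\delta_2),\qquad
\rec A=(\Ker\delta_1\cap\Ker\delta_2)/\operatorname{Im}\delta_1\delta_2 .
\]
Let $A\to B$ be a horizontal arrow, with $C$ above $A$ and $D$ below $B$. The Salamander Lemma \cite[\S1]{B} gives an exact sequence
\[
\don C\to A^h\to\don A\to\rec B\to B^h\to\rec D,
\]
whose first map factors through $\rec A$ and whose last map factors through $\don B$. Hence the following rules are valid, as are their transposes for vertical arrows.
\begin{itemize}
\item[(S0)] If $A=0$, the four homology objects at $A$ are zero.
\item[(S1)] If $A^h=0$ and $\rec B=0$, then $\don A=0$.
\item[(S2)] If $\don A=0$ and $B^h=0$, then $\rec B=0$.
\item[(S3)] If $\don A=0$, and $\don C=0$ or $\rec A=0$, then $A^h=0$.
\item[(S4)] If $\rec B=0$, and $\rec D=0$ or $\don B=0$, then $B^h=0$.
\end{itemize}

\begin{theorem}\label{T.sal}
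Let a set of hypotheses be given, each saying that an object of a double complex, or one of its four homology objects, is zero. Suppose these imply, for double complexes of $k$-vector spaces, that a certain homology object is zero. Then this can be derived by the rules \textup{(S0)--(S4)} and their transposes.
\end{theorem}

\begin{proof}
Call a homology object \emph{live} if its vanishing cannot be derived. Given a live object, we shall find a possibly infinite zigzag $T$ such that in $k\otimes T$ this object is nonzero, and all nonzero homology objects are live. Some homology object is nonzero at each position of $T$, so by (S0) this complex will satisfy all the hypotheses.

If $T$ is a dot, its four homology objects are nonzero. Otherwise the nonzero ones are the donors at its sources, the receptors at its sinks, and, at each end, the homology in the direction of the missing arrow.

Suppose a partly built zigzag ends at a source $A$ with live donor, and let $A\to B$ be the arrow that would continue it. If $\rec B$ is live, we add $B$. If not, we stop, and by (S1) the homology at $A$ in the direction of that arrow is live. At a sink with live receptor we proceed in the same way, using (S2). It remains to see how to begin.

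If the given object is $\don A$, apply this procedure in both directions from $A$. This succeeds unless it stops at once on both sides, in which case we also need $\rec A$ to be live. But then $A^h$ is live and the receptor below $A$ is not, so $\rec A$ is live by (S4). A given receptor is treated likewise, using (S3).

Finally, let the given object be $A^h$ (the case of $A^v$ is symmetric), and let $C$ and $D$ lie above and below $A$. If $\don C$ and $\rec A$ are both live, begin with $C\to A$ and continue only from $C$. If $\don A$ and $\rec D$ are both live, begin with $A\to D$ and continue only from $D$. Otherwise (S3) and (S4) show that $\don A$ and $\rec A$ are live. Then $\rec D$ is not live, so $A^v$ is live by (S1), and we take the dot at $A$.
\end{proof}

\section{Non-abelian double complexes}\label{S.nonab}

A bounded double complex of vector spaces is a direct sum of squares and zigzags \cite{KQ,St}. Nothing of the kind is true of a double complex of groups. We shall show instead that the solutions in it of any finite system of equations are \emph{generated} by solutions that come from shapes.

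A system of equations is conveniently described by a double complex $X$ of pointed sets, which we call \emph{finite} if it has finitely many elements other than the base points $0$. For such an $X$ and a double complex $A$ in a homological category, let $[X,A]$ be the object of maps from $X$ to $A$. It is the subobject of a finite product consisting of the families $(s(y))_{y\in X}$ with $s(0)=0$ and $\delta_is(y)=s(\delta_iy)$. The functor $[-,A]$ takes pushouts to pullbacks. We write $\ev_x$ for evaluation at $x\in X$.

Given a chase statement (\ref{d.chase}), let $X$ be presented by the $x$'s and $\varphi$, and let $Y$ be presented by all the variables and $\varphi\wedge\psi$. These complexes are finite, since each generator contributes at most four elements. There is an obvious map $u:X\to Y$, and $A$ satisfies the statement just when $[Y,A]\to[X,A]$ is a regular epimorphism. We identify the statement with $u$.

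We regard a shape $T$ as the complex of pointed sets $\{0,1\}\otimes T$. It satisfies $u$ if every map $X\to T$ extends to $Y$.

\begin{lemma}\label{L.test}
Let $M$ be a nonzero object of a homological category. Then $M\otimes T$ satisfies $u$ if and only if $T$ does. This can be tested in polynomial time.
\end{lemma}

\begin{proof}
The equations defining $[X,M\otimes T]$ set some coordinates equal to one another, and some equal to $0$. So this object is a power of $M$, indexed by the nonzero elements of a finite pointed set $c(X)$ which does not depend on $M$, and $u$ induces a pointed map $c(X)\to c(Y)$. If that map is injective, then $[Y,M\otimes T]\to[X,M\otimes T]$ is a projection. If not, its image lies in the proper subobject on which some coordinate is zero or some two coordinates agree. The same applies with $\{0,1\}$ in place of $M$.
\end{proof}

\begin{lemma}\label{L.straight}
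In a homological category, let $R_h$ be a relation from $E_h$ to $E_{h+1}$, for $0\leq h<e$. Take any walk from $0$ to $e$ within $[0,e]$ by steps $\pm1$, and compose the corresponding relations $R_h$ and $R_h^\circ$. The result is the composite along the direct walk.
\end{lemma}

\begin{proof}
Cut the walk into maximal monotone runs. The first and the last run are each at least as long as their neighbour. So if there is more than one run, a shortest interior run is no longer than either of its neighbours. The composite then contains a factor $SS^\circ S$, where $S^\circ$ is the composite along that run, and (H2) lets us shorten the walk.
\end{proof}

The next lemma contains the essential point.

\begin{lemma}\label{L.key}
Let $X\neq0$ be a finite double complex of pointed sets. There are an element $x\neq0$ of $X$, a shape $T$ contained in the support of $X$, and a map $\pi:X\to T$, with the following property. For every double complex $A$ in a homological category, $\ev_x$ has the same image on $[X,A]$ as on the image of $\pi^*:[T,A]\to[X,A]$.
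\end{lemma}

\begin{proof}
Suppose first that $z=\delta_1\delta_2x\neq0$ for some $x$, at position $p$. Let $T$ be the square with least position $p$. Put $\pi(y)\neq0$ when one of $1,\delta_1,\delta_2,\delta_1\delta_2$ sends $y$ to $z$. Then $\pi$ is a map of complexes, $[T,A]=A_p$, and $\ev_x\pi^*$ is the identity.

Now suppose $\delta_1\delta_2=0$ on $X$. Make the nonzero elements of $X$ into a graph by joining $y$ to $\delta_1y$ and $\delta_2y$ when these are nonzero, and let $K$ be a connected component. No vertex has both an incoming and an outgoing edge, so $K$ lies on a staircase. (If $K$ is a single vertex, take its position to be a source.) Number the positions $p_h$ of the staircase consecutively, and call $h$ the \emph{height}. We may assume that the heights in $K$ run from $0$ to $r$. Choose $x\in K$ of height $0$.

Enlarge $K$ by adding a vertex $0_h$ of each height $h\geq0$. Join $0_h$ to $0_{h+1}$, and join a source $y\in K$ to $0_h$ whenever the arrow from its position to $p_h$ sends it to $0$. We now define integers $e$ and $j$.

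\emph{Case} (a): $x$ is connected to an added vertex. Let $e\geq 1$ be least such that some path with heights in $[0,e]$ leads from $x$ to $0_e$, and put $j=e-1$. On a shortest such path, consider the first vertex of height $e$. The vertices before it lie in $K$, by the minimality of $e$. If $p_e$ were a source, this vertex would lie in $K$ as well, and would have only one neighbour of height at most $e$, so the path could not continue. Thus $p_e$ is a sink.

\emph{Case} (b): $x$ is connected to no added vertex. Put $e=j=r$, and choose a path from $x$ to a vertex of height $r$. Here too $p_e$ is a sink, since a source of height $r$ would be joined to $0_{r+1}$.

In either case let $T=\{p_0,\dots,p_j\}$, and put $\pi(y)\neq0$ when $y$ is connected to $x$ by a path with heights in $[0,j]$. No added vertex is connected to $x$ in this way. So along an arrow between two positions of $T$ we have $\pi(y)\neq0$ if and only if $\pi(\delta_iy)\neq0$. If $y$ lay outside $T$ and $\pi(\delta_iy)\neq0$, then $y$ would be a source in $K$ of height $-1$ or $j+1$, and there is none. Hence $\pi$ is a map of complexes, and $\pi(x)\neq0$.

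Let $E_h\subseteq A_{p_h}$ be $\Ker\delta_1\delta_2$ if $p_h$ is a source, and $\Ker\delta_1\cap\Ker\delta_2$ if it is a sink. The arrows of the staircase, or their converses, give relations $R_h$ from $E_h$ to $E_{h+1}$. Let $s\in[X,A]$. The values of $s$ along our chosen path lie in the $E_h$, and consecutive values are related. By Lemma~\ref{L.straight} there exist $c_h\in E_h$ $(0\leq h\leq e)$, with consecutive terms related, such that $c_0=s(x)$, and such that $c_e=0$ in case (a).

We claim that $(c_0,\dots,c_j)$ is an element of $[T,A]$. The terms at sinks are killed by both differentials. If $p_0$ is a source, the arrow to $p_{-1}$ kills $x$, and hence kills $c_0$. If $p_j$ is a source, we are in case (a), and the arrow to $p_{j+1}$ sends $c_j$ to $c_e=0$. This proves the claim. Since $\ev_x\pi^*$ sends this element to $s(x)$, the two images agree.
\end{proof}

Say that a family of morphisms into $E$ \emph{generates} $E$ if no proper subobject contains all their images. By pulling back subobjects one sees that generation is transitive, and that a generating family followed by a regular epimorphism is again generating.

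\begin{corollary}\label{C.gen}
The object $[X,A]$ is generated by the morphisms $[T,A]\to[X,A]$ induced by all maps from $X$ to shapes $T$ contained in its support.
\end{corollary}

\begin{proof}
We use induction on the size of $X$, the case $X=0$ being clear. Let $S\subseteq[X,A]$ contain all the images in question, and take $x$ as in Lemma~\ref{L.key}. The kernel of $\ev_x$ is $[X',A]$, where $X'$ is obtained by collapsing to $0$ the subcomplex generated by $x$. By induction $S$ contains this kernel, and by the lemma $\ev_x(S)=\ev_x([X,A])$. Now apply (H1).
\end{proof}

\begin{theorem}\label{T.double}
For a chase lemma about double complexes, the following conditions are equivalent, and can be decided in polynomial time.
\begin{itemize}
\item[\textup{(i)}] It holds in every homological category.
\item[\textup{(ii)}] It holds in some homological category that has a nonzero object.
\item[\textup{(iii)}] Every square or zigzag that satisfies its hypotheses satisfies its conclusion.
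\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma~\ref{L.test}. Let $W$ be a rectangle containing the supports of all the pointed complexes that occur in the lemma. We shall deduce (i) from (iii) using only the shapes contained in $W$. Their number $N$ is polynomial in the size of $W$, so this will also give the algorithm.

Let $A$ satisfy the hypotheses. Call a shape in $W$ \emph{good} if it satisfies them, and \emph{bad} otherwise. If $T$ is bad, there are a hypothesis $X\to Y$ and a map $X\to T$ which does not extend to $Y$. Let $V$ be the pushout of these two maps. Then $T\to V$ has no retraction, while $[V,A]\to[T,A]$ is a regular epimorphism, being a pullback of $[Y,A]\to[X,A]$. Applying Corollary~\ref{C.gen} to $V$, we conclude:
\begin{equation}\label{d.bad}
\text{If $T$ is bad, $[T,A]$ is generated by the morphisms induced by non-isomorphisms $T\to T'$,}
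\end{equation}
where $T'$ ranges over the shapes in $W$.

A shape is connected, so each of its nonzero endomorphisms is the identity. Hence if a composite $T\to T'\to T$ of maps of shapes is nonzero, both maps are isomorphisms. It follows that any composite $T_0\to\dots\to T_N$ of non-isomorphisms between shapes in $W$ is zero, since some shape occurs twice.

Now let $u:X\to Y$ be the conclusion. Apply Corollary~\ref{C.gen} to $X$, and then apply (\ref{d.bad}) $N$ times in succession to whichever shapes are bad. We find that $[X,A]$ is generated by the morphisms induced by maps from $X$ to \emph{good} shapes. By (iii), each of these maps extends to $Y$. So the image of $[Y,A]$ contains a generating family, and is all of $[X,A]$.
\end{proof}

For example, take a bounded double complex of groups in which all columns are exact, and all rows but the $i$-th and the $j$-th are exact, where $i<j$. Then row $i$ is exact in column $r$ if and only if row $j$ is exact in column $r-j+i+1$. The abelian case is in \cite[\S3]{B}. Here the images in those two rows need not be normal in the kernels, so the homology groups used in the abelian proof need not exist. More generally, by Theorems~\ref{T.sal} and~\ref{T.double}, the rules (S0)--(S4) decide every exactness lemma for double complexes of groups whose conclusion is exactness at a position.

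\section{Bars in short exact sequences}\label{S.bars}

From now on our categories are abelian. We shall take triple complexes apart into short exact sequences of much simpler diagrams, and we study these first.

Fix $N\geq1$. A \emph{persistence object} is a diagram $V_1\to\dots\to V_N$; we put $V_0=V_{N+1}=0$. For $1\leq a\leq b\leq N$, let $M[a,b]$ be the one with $M$ in places $a,\dots,b$, identity maps between these, and zero elsewhere. Write $K_{ab}=K_{ab}(V)=\Ker(V_a\to V_{b+1})$ whenever $a\leq b+1$. For $1\leq a\leq b\leq N$ we define $m_{ab}(V)$ by the exact sequence
\begin{equation}\label{d.mult}
0\to K_{a-1,b-1}\to K_{a-1,b}\oplus K_{a,b-1}\to K_{ab}\to m_{ab}(V)\to0 .
\end{equation}
The intervals $[a,b]$ with $m_{ab}(V)\neq0$ are the \emph{bars} of $V$, and $\bars(V)$ is the set of these.

For persistence objects of $k$-vector spaces, the projective resolution $0\to k[b+1,N]\to k[a,N]\to k[a,b]\to0$ gives
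\begin{equation}\label{d.homext}
\begin{split}
\Hom(M[a,b],V)&=\Hom(M,\Ker(V_a\to V_{b+1})),\\
\Ext^1(M[a,b],V)&=\Hom(M,\Cok(V_a\to V_{b+1})),
\end{split}
\end{equation}
and all higher $\Ext$ groups in this category vanish.

List the intervals $[a,b]$ as $I_1,\dots,I_t$, in order of increasing $b$, and for fixed $b$ in order of increasing $a$.

\begin{lemma}\label{L.filt}
\textup{(a)} The map $V_{a-1}\to V_a$ is an epimorphism if and only if no bar begins at $a$. The map $V_b\to V_{b+1}$ is a monomorphism if and only if no bar ends at $b$.

\textup{(b)} $V$ has an increasing filtration whose factors are the $m_{ab}(V)[a,b]$, in the order just given.

\textup{(c)} Over a field, any filtration with factors of the form $M_{ab}[a,b]$ in this order splits.
\end{lemma}

\begin{proof}
For (a), filter $\Cok(V_{a-1}\to V_a)$ by the images of the $K_{ab}$ as $b$ increases, and filter $K_{bb}$ by the images of the $K_{ab}$ as $a$ increases. In both cases the factors are the $m_{ab}(V)$.

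For (b), define $V^{ab}\subseteq V$ as follows. In place $c\leq a$ it is $K_{cb}$. In place $c$ with $a\leq c\leq b$ it is the sum of $K_{c,b-1}$ and the image of $K_{ab}$. Beyond $b$ it is $0$. Then $V^{0b}=V^{b-1,b-1}$ and $V^{NN}=V$. The quotient $V^{ab}/V^{a-1,b}$ is zero outside $[a,b]$, and in each place in $[a,b]$ it is the quotient of $K_{ab}$ by $K_{a,b-1}$ and the image of $K_{a-1,b}$.

For (c), note that by (\ref{d.homext}), $\Ext^1(M[a,b],M'[a',b'])$ can be nonzero only if $b<b'$.
\end{proof}

We call the following exact sequences of persistence objects over $k$ \emph{basic}. First, there are the trivial sequences $0\to k[a,b]\to k[a,b]\to0\to0$. Second, given
\[
i=a_1<\dots<a_r\leq j\leq b_r<\dots<b_1\leq N,\qquad a_{r+1}=j+1,
\]
there is the sequence
\begin{equation}\label{d.basic}
0\to\bigoplus_{s=1}^r k[a_{s+1},b_s]\to\bigoplus_{s=1}^r k[a_s,b_s]\to k[i,j]\to0,
\end{equation}
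in which $k[j+1,j]$ is read as $0$. If $v_s$ generates the $s$-th middle summand, the right-hand map sends each $v_s$ to the generator in place $a_s$. Its kernel is generated by the $v_s-v_{s+1}$ in place $a_{s+1}$, where $v_{r+1}=0$. The three sets of bars of a basic sequence form a \emph{basic triple}. This notion does not depend on $k$.

\begin{lemma}\label{L.step}
If $0\to U\to V\to M[i,j]\to0$ is exact, in any abelian category, then its triple of sets of bars is a union of basic triples.
\end{lemma}

\begin{proof}
Let $R$ be the rectangle of pairs $(a,b)$ with $i\leq a\leq j\leq b\leq N$. The object $K_{ab}(M[i,j])$ is $M$ on $R$ and $0$ elsewhere. Let $L_{ab}$ be the image in it of $K_{ab}(V)$, so that
\[
0\to K_{ab}(U)\to K_{ab}(V)\to L_{ab}\to0
\]
is exact. On $R$ the subobjects $L_{ab}\subseteq M$ increase with $a$ and $b$, and $L_{aN}=M$. Form the three-term complexes of (\ref{d.mult}) for $K(U)$, $K(V)$ and $L$, and take homology. We get exact sequences
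\begin{equation}\label{d.lm}
0\to\lambda_{ab}\to m_{ab}(U)\to m_{ab}(V)\to\mu_{ab}\to0 .
\end{equation}
For $(a,b)\in R$,
\[
\lambda_{ab}=(L_{a-1,b}\cap L_{a,b-1})/L_{a-1,b-1},\qquad \mu_{ab}=L_{ab}/(L_{a-1,b}+L_{a,b-1}).
\]
Outside $R$ both are zero, except that $\lambda_{j+1,b}=L_{jb}/L_{j,b-1}$ for $b>j$.

Put $x_{ab}=L_{ab}/L_{a-1,b}$ and $y_{ab}=L_{ab}/L_{a,b-1}$. For $(a,b)\in R$ there are exact sequences
\[
0\to\lambda_{ab}\to x_{a,b-1}\to x_{ab}\to\mu_{ab}\to0,\qquad
0\to\lambda_{ab}\to y_{a-1,b}\to y_{ab}\to\mu_{ab}\to0 .
\]
At the borders we have $x_{a,j-1}=0$, $y_{i-1,b}=0$, $x_{aN}=0$ for $a>i$, and $y_{jb}=\lambda_{j+1,b}$ for $b>j$. Following a nonzero $x$ along the first kind of sequence, or a nonzero $y$ along the second, until it disappears, we obtain four implications.
\begin{itemize}
\item If $\mu_{ab}\neq0$ and $a>i$, then $\lambda_{ab'}\neq0$ for some $b'>b$.
\item If $\lambda_{ab}\neq0$, then $\mu_{a'b}\neq0$ for some $a'<a$.
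\item If $\mu_{ab}\neq0$ and $b>j$, then $\lambda_{a'b}\neq0$ for some $a'>a$.
\item If $\lambda_{ab}\neq0$ and $a\leq j$, then $\mu_{ab'}\neq0$ for some $b'<b$.
\end{itemize}
Starting from any nonzero $\lambda$ or $\mu$, apply the first two alternately, and also the last two alternately, for as long as possible. This produces a path
\[
(a_1,b_1),\ (a_2,b_1),\ (a_2,b_2),\ \dots,\ (a_r,b_r),\ (j+1,b_r)
\]
with indices as in (\ref{d.basic}), the last point being omitted if $b_r=j$. Along it, $\mu$ and $\lambda$ are alternately nonzero. By (\ref{d.lm}), the corresponding basic triple is contained in ours.

By (\ref{d.lm}) again, every bar that belongs to just one of $U$ and $V$ lies on such a path. The common bars are covered by trivial sequences. Finally, if $M\neq0$ then $x_{iN}=M\neq0$, so some $\mu_{ib}$ is nonzero, and the bar $[i,j]$ of the third term is covered too.
\end{proof}

\begin{definition}\label{D.adm}
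A triple $(S',S,S'')$ of sets of intervals is \emph{admissible} if there are sets $S'=S_0,S_1,\dots,S_t=S$ such that each triple $(S_{s-1},\,S_s,\,S''\cap\{I_s\})$ is a union of basic triples.
\end{definition}

For a set $S$ of intervals, let $k_S$ be the direct sum of a countable infinity of copies of $k[a,b]$ for each $[a,b]\in S$.

\begin{corollary}\label{C.adm}
The sets of bars of a short exact sequence of persistence objects, in any abelian category, form an admissible triple. Conversely, for every admissible triple and every field $k$ there is an exact sequence $0\to k_{S'}\to k_S\to k_{S''}\to0$.
\end{corollary}

\begin{proof}
For the first assertion, pull the filtration of Lemma~\ref{L.filt}(b) back from the third term to the second, and apply Lemma~\ref{L.step} to each step.

For the converse, take for each $s$ the direct sum of a countable infinity of copies of each of the basic sequences involved. This gives an exact sequence
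\[
0\to k_{S_{s-1}}\to k_{S_s}\to k_{S''\cap\{I_s\}}\to0 .
\]
Composing the inclusions, we embed $k_{S'}$ in $k_S$, and the quotient is isomorphic to $k_{S''}$ by Lemma~\ref{L.filt}(c).
\end{proof}

\section{Triple complexes}\label{S.triple}

Let $D$ be a double complex supported on $W=[1,m]^2$. Let $F^a$ and $G^b$ be the subcomplexes of the total complex $\Tot D$ formed by the terms whose first coordinate is at least $a$, respectively whose second coordinate is at least $b$. Then
\begin{equation}\label{d.Phi}
\Phi D:\qquad F^m\to\dots\to F^1=\Tot D\to\Tot D/G^m\to\dots\to\Tot D/G^2
\end{equation}
is a complex of persistence objects, with $N=2m-1$, and $\Phi$ is an exact functor. Let $P^\ell D$ be the homology of $\Phi D$ in degree $\ell$. A short exact sequence of double complexes gives a long exact sequence of the persistence objects $P^\ell$.

For the dot at $p=(a,b)$, the complex $\Phi(M\otimes\{p\})$ is concentrated in degree $|p|$, where it is $MJ_p$, with
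\[
J_p=[\,m+1-a,\ 2m-b\,].
\]

\begin{lemma}\label{L.read}
Exactness of $D$ at a given position, in a given direction, is equivalent to the absence of certain specified intervals from the sets $\bars(P^\ell D)$.
\end{lemma}

\begin{proof}
Put a zero at each end of (\ref{d.Phi}). The first $m$ arrows are monomorphisms whose cokernels are the rows of $D$, and the last $m$ are epimorphisms whose kernels are the columns. By the long exact sequence, a given homology object of a row or column is zero just when one arrow of some $P^\ell D$ is an epimorphism and the corresponding arrow of $P^{\ell+1}D$ is a monomorphism. Now use Lemma~\ref{L.filt}(a).
\end{proof}

Over a field, every long exact sequence that could come from an extension of double complexes does come from one, as far as its terms are concerned.

\begin{lemma}\label{L.lift}
Let $D'$ and $D''$ be double complexes of $k$-vector spaces supported on $W$, and let
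\[
\cdots\to P^\ell D'\to E^\ell\to P^\ell D''\xrightarrow{\ \partial^\ell\ }P^{\ell+1}D'\to\cdots
\]
be an exact sequence of persistence objects. Then there is an exact sequence $0\to D'\to D\to D''\to0$ with $P^\ell D\cong E^\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
We work in the bounded derived category of persistence objects, and write $\Sigma$ for the shift. Since $\Ext^2$ vanishes, $\Phi D'$ and $\Phi D''$ are isomorphic to their homologies, regarded as complexes with zero differential. For the same reason the map
\[
\Ext^1(P^\ell D'',P^\ell D')\to\Ext^1(\Ker\partial^\ell,\Cok\partial^{\ell-1})
\]
is surjective. So the extension $E^\ell$ is induced by an extension $L^\ell$ of $P^\ell D''$ by $P^\ell D'$. The composites $L^\ell\to P^\ell D''\to P^{\ell+1}D'\to L^{\ell+1}$ make $L$ a complex with homology objects $E^\ell$. We thus have an exact triangle $\Phi D'\to L\to\Phi D''\to\Sigma\Phi D'$. It is enough to show that its last map comes from $\Ext^1(D'',D')$, computed among double complexes supported on $W$.

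We prove that the map
\begin{equation}\label{d.compare}
\Ext^i(D'',D')\to\Hom(\Phi D'',\Sigma^i\Phi D')
\end{equation}
is surjective for $i=0$ and bijective for $i\geq1$. By the Five Lemma this property is preserved by extensions in either variable. So we may assume that $D''=M\otimes\{p\}$ and $D'=M'\otimes\{q\}$.

The minimal projective resolution of the dot at $p$ has, in degree $i$, one square (cut down to $W$) starting at each position of $W$ that lies above $p$ in the partial order and has level $|p|+i$. Hence the left side of (\ref{d.compare}) is $\Hom(M,M')$ if $p\leq q$ and $i=|q|-|p|$, and is zero otherwise.

The right side is $\Ext^{i+|p|-|q|}(MJ_p,M'J_q)$. All the intervals $J_p$ contain $m$. So by (\ref{d.homext}), $\Hom(MJ_p,M'J_q)$ is $\Hom(M,M')$ if $p\leq q$, and is zero otherwise. Also $\Ext^1(MJ_p,M'J_q)$ is zero unless both coordinates of $p$ exceed those of $q$, and in that case it contributes only for $i=1+|q|-|p|<0$. Thus for $i\geq0$ the two sides have the same description.

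By naturality in $M$ and $M'$, it remains to see that (\ref{d.compare}) is nonzero when $M=M'=k$, $p\leq q$ and $i=|q|-|p|$. This is clear if $p=q$. If $q=p+e_1$ or $q=p+e_2$, the nonsplit extension has acyclic total complex, so its class goes to a map $kJ_p\to kJ_q$ which is nonzero in place $m$. In general, take the product of such classes along an increasing path from $p$ to $q$.
\end{proof}

\begin{theorem}\label{T.triple}
Let $k$ be any field.

\textup{(a)} For every bounded triple complex in an abelian category, there is a triple complex of $k$-vector spaces of at most countable dimension which satisfies exactly the same exactness statements.

\textup{(b)} An exactness lemma for triple complexes holds in all abelian categories if and only if it holds for $k$-vector spaces.

\textup{(c)} Whether it holds can be decided in polynomial time.
\end{theorem}

\begin{proof}
Let $A$ be supported on $[1,m]^3$. Regard it as a complex $C_1\to\dots\to C_m$ of double complexes on $W$, with cycles $Z_c$, boundaries $B_c$ and homology $H_c$. Here $B_1=B_{m+1}=0$, and we have exact sequences
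\begin{equation}\label{d.layers}
0\to B_c\to Z_c\to H_c\to0,\qquad 0\to Z_c\to C_c\to B_{c+1}\to0 .
\end{equation}
Fix a total order on $W$ refining the partial order. Filter each $B_c$ and each $H_c$ by the subcomplexes supported on final segments of $W$. The factors are of the form $M\otimes\{p\}$, and we call them the \emph{pieces}.

Each step of these filtrations, and each sequence in (\ref{d.layers}), gives a long exact sequence of the $P^\ell$. Break these into short exact sequences by inserting the images of their maps. We obtain a finite list of persistence objects and of short exact sequences among them. The form of this list depends only on $m$, and its length is polynomial in $m$.

By a \emph{labelling} we mean an assignment of a set of intervals to each persistence object named in the list, subject to three conditions.
\begin{itemize}
\item Each short exact sequence receives an admissible triple.
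\item The names that stand for zero objects receive the empty set.
\item For a piece at $p$, the name $P^\ell$ receives a subset of $\{J_p\}$ if $\ell=|p|$, and the empty set otherwise.
\end{itemize}
By Corollary~\ref{C.adm}, the sets of bars arising from $A$ form a labelling.

Each exactness statement about $A$ is equivalent to the absence of certain specified intervals from this labelling. For exactness in directions $1$ and $2$, this is Lemma~\ref{L.read}. Exactness at $(p,c)$ in direction $3$ says that the piece of $H_c$ at $p$ is zero. The statement $A_{(p,c)}=0$ says that the pieces of $B_c$, $H_c$ and $B_{c+1}$ at $p$ are zero.

Conversely, let any labelling be given. We construct double complexes over $k$ whose persistence objects $P^\ell$ are the $k_S$, for the sets $S$ assigned to them. For a piece take $M\otimes\{p\}$, with $M$ zero or of countably infinite dimension according to its label. Suppose the two outer terms of one of our short exact sequences of double complexes have been constructed. Corollary~\ref{C.adm} supplies short exact sequences of the objects $k_S$, which splice into a long exact sequence, and Lemma~\ref{L.lift} then supplies the middle term. In this way we build first the $B_c$ and $H_c$, then the $Z_c$, and then the $C_c$. The composites
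\[
C_c\to B_{c+1}\to Z_{c+1}\to C_{c+1}
\]
make the $C_c$ into a triple complex, whose cycles, boundaries and homology are the given $Z_c$, $B_c$ and $H_c$. It satisfies just the exactness statements indicated by the labelling. This proves (a), and (b) follows.

For (c), count the intermediate sets of Definition~\ref{D.adm} as part of a labelling. Apart from restrictions on which intervals may be assigned, every requirement then says that a certain triple is a union of basic triples. In other words, each interval present in the triple must belong to a basic triple contained in it. For a given interval this can be tested in polynomial time, since it asks for a path as in the proof of Lemma~\ref{L.step}.

Start with all the intervals that are allowed and are not excluded by the hypotheses of the lemma. Repeatedly delete any interval that fails one of these tests. By induction, a deleted interval occurs in no labelling satisfying the hypotheses. After polynomially many deletions we are left with a labelling, which is therefore the largest one satisfying the hypotheses. The lemma holds if and only if this labelling satisfies the conclusion.
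\end{proof}

\section{Five-fold complexes}\label{S.five}

Let $E$ be a commutative diagram indexed by $\Z^4$, with maps $x_i:E_q\to E_{q+e_i}$ and finitely many nonzero objects. Its \emph{Koszul complex} at $q$ is the total complex of the cube with vertices $q-e_S$, where $S\subseteq\{1,2,3,4\}$ and $e_S=\sum_{i\in S}e_i$. We put $E_{q-e_S}$ in homological degree $\#S$, and write $H_s(E,q)$ for the homology.

\begin{lemma}\label{L.koszul}
Such diagrams $E$ correspond to the bounded five-fold complexes $A$ that are concentrated on levels $0,\dots,4$ and are exact in directions $1,\dots,4$. Under this correspondence $E_q=A_{(-q,|q|)}$, and the lines of $A$ in direction $5$ are the Koszul complexes of $E$.
\end{lemma}

\begin{proof}
Let the $\delta_i$ anticommute, and write $\delta_S=\prod_{i\in S}\delta_i$. We claim that a bounded $n$-fold complex $Y$, exact in every direction and concentrated on levels $0,\dots,n$, is \emph{free} on its level-zero part $Y^0$. By this we mean that the maps $\delta_S$ are injective on $Y^0$, and that $Y=\bigoplus_S\delta_SY^0$.

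This is clear for $n=0$. For $n>0$, let $K=\Ker\delta_n=\operatorname{Im}\delta_n$, and slice by the last coordinate. The exact sequences $0\to K^{(c)}\to Y^{(c)}\to K^{(c+1)}\to0$ and boundedness show that each $K^{(c)}$ is exact in the other $n-1$ directions. Now $K$ lies on levels $1,\dots,n$, and its level-one part is $\delta_nY^0\cong Y^0$. By induction, the summands with $n\in S$ map isomorphically onto $K$. The remaining summands map isomorphically onto $Y/K$, since $\delta_n$ identifies $Y/K$ with $K$. This proves the claim.

Apply it to the slices of $A$ with fixed fifth coordinate. We find that $A=\bigoplus_S\delta_SE$, with $S\subseteq\{1,2,3,4\}$. On $E_q$ the map $\delta_5$ then has the form $\sum_i\delta_ix_i$, with $x_i:E_q\to E_{q+e_i}$. This determines $\delta_5$ everywhere, and $\delta_5\delta_5=0$ says that the $x_i$ commute. The line through $(-q,|q|)$ in direction $5$ consists of the objects $\bigoplus_{\#S=s}\delta_SE_{q+e_S}$, with the Koszul differential. The same formulas construct $A$ from $E$.
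\end{proof}

So the conditions $E_q=0$ and $H_s(E,q)=0$ are exactness statements about five-fold complexes. We use them to describe configurations of subobjects. By a \emph{subobject implication} we mean an implication about finitely many subobjects of an object, with finitely many hypotheses of the forms $Z\subseteq X+Y$ and $X\cap Y=0$, and with a conclusion $T=0$.

\begin{lemma}\label{L.sub}
From a subobject implication one can effectively construct an exactness lemma for five-fold complexes, with the following properties. If the implication holds in an abelian category, so does the lemma. If the implication fails for $k$-vector spaces, so does the lemma.
\end{lemma}

\begin{proof}
Take $r$ large, let $Q=[0,r]^4$, and for $1\leq a,b\leq r$ put
\[
\rho_a=(a,\,r+1-a,\,0,\,0),\qquad \gamma_b=(0,\,0,\,b,\,r+1-b).
\]
We require that $E$ vanish outside $Q$, that $H_0(E,q)=0$ for $0\neq q\in Q$, and that $H_1(E,q)=0$ for all $q\in Q$ other than the $\rho_a$ and $\gamma_b$.

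The condition on $H_0$ says that $E_q=V/U_q$ for $q\in Q$, where $V=E_0$. The diagram that is constantly $V$ on $Q$ has acyclic Koszul complex at each nonzero $q\in Q$, so $H_s(E,q)=H_{s-1}(U,q)$ there. Hence the condition on $H_1$ says that $U_q$ is the sum of those \emph{rows} $R_a=U_{\rho_a}$ and \emph{columns} $C_b=U_{\gamma_b}$ with $\rho_a\leq q$ and $\gamma_b\leq q$. Any choice of subobjects $R_a,C_b\subseteq V$ arises in this way.

For nonempty intervals $I,J\subseteq[1,r]$, let $\rho_I$ and $\gamma_J$ be the joins of the corresponding points, and let $R_I$ and $C_J$ be the sums of the corresponding subobjects. Then $E_{\rho_I}=V/R_I$. At $q=\rho_I+\gamma_J$, subtracting one of the four $e_i$ removes one end of $I$ or one end of $J$. On this cube $U=U'+U''$, where $U'$ is the sum of the rows and $U''$ the sum of the columns. Each of $U'$ and $U''$ is constant in two directions, and so has acyclic Koszul complex. Therefore
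\begin{equation}\label{d.H2}
H_2(E,q)=H_1(U,q)=H_0(U'\cap U'',q)=(R_I\cap C_J)\Big/\sum(R_{I'}\cap C_{J'}),
\end{equation}
where the sum is over the four ways of removing one end. In particular, we can express the condition $R_a\cap C_b=0$.

We can also express inclusions. Let $a<a'$, and suppose that
\begin{equation}\label{d.incl}
E_{\rho_{[a,a']}}=0,\qquad H_2(E,\ \rho_{[c,a']}+\gamma_b)=0\quad(a\leq c\leq a').
\end{equation}
By (\ref{d.H2}) and descending induction on $c$, we have $C_b\cap R_{[c,a']}\subseteq R_{[c,a'-1]}$. Since $R_{[a,a']}=V$, this gives $C_b\subseteq R_{[a,a'-1]}$. Conversely, if this inclusion holds and the \emph{auxiliary} row $R_{a'}$ is a complement of $R_{[a,a'-1]}$, then (\ref{d.incl}) holds, by the modular law. The same applies with rows and columns interchanged.

Now give each variable of the implication a column, followed by an auxiliary column. We can then require any row to be contained in any variable. For each hypothesis $Z\subseteq X+Y$, take new consecutive rows $X'$, $Y'$ and an auxiliary row, and require
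\[
X'\subseteq X,\qquad Y'\subseteq Y,\qquad Z\subseteq X'+Y'.
\]
For each hypothesis $X\cap Y=0$, take a new row $X'$ and an auxiliary row, and require $X\subseteq X'$ and $X'\cap Y=0$. Finally take a new row $T'$, require $T'\subseteq T$, and let the conclusion of the lemma be $T'\cap T=0$.

In any diagram satisfying these requirements, the variables satisfy the hypotheses of the implication. This gives the first property. Given a counterexample to the implication in vector spaces, take each primed subspace equal to the unprimed one, each auxiliary subspace to be a complement, and all unused rows and columns to be zero. This gives a counterexample to the lemma.
\end{proof}

\begin{theorem}\label{T.five}
Let $n\geq5$. No algorithm decides whether an exactness lemma for $n$-fold complexes holds in all abelian categories, nor whether it holds for vector spaces over a given field. Moreover, there is such a lemma which holds for $k$-vector spaces if and only if $k$ has characteristic different from $2$.
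\end{theorem}

\begin{proof}
We may take $n=5$, since hypotheses can confine a complex to a hyperplane. Let $G$ be a finitely presented group with unsolvable word problem \cite[Chapter 12]{Ro}, and let $w$ be a word in its generators. By introducing symbols for subwords, write down a finite monoid presentation of $G$ whose generators include $1$ and $w$, and whose relations all have the form $h=gf$. Include the relations $g=1g$ and $g=g1$ for each generator $g$.

Take variables $M_1,M_2,M_3,P$, with the hypotheses
\[
M_1\cap M_2=0,\qquad M_1\subseteq P,\qquad M_2\subseteq P,\qquad P\cap M_3=0 .
\]
(We write $X\subseteq Y$ for $X\subseteq Y+Y$.) The sum of the $M_i$ is then direct. For each generator $g$ and each $i<j$, take a variable $\Gamma=\Gamma^g_{ij}$, with the hypotheses
\[
\Gamma\subseteq M_i+M_j,\qquad M_i\subseteq\Gamma+M_j,\qquad\Gamma\cap M_j=0 .
\]
These say that $\Gamma=\{x-g_{ij}x\}$ for a unique map $g_{ij}:M_i\to M_j$. For $g=1$, impose them also with $M_i$ and $M_j$ interchanged, so that $1_{ij}$ is invertible. For each relation $h=gf$, impose
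\[
\Gamma^h_{13}\subseteq\Gamma^f_{12}+\Gamma^g_{23},
\]
which says that $h_{13}=g_{23}f_{12}$. If we identify the $M_i$ by means of $1_{12}$ and $1_{23}$, the three maps $g_{ij}$ coincide for each $g$, and they define an action of $G$.

Add the hypotheses $T\subseteq\Gamma^w_{12}$ and $T\cap\Gamma^1_{12}=0$, and the conclusion $T=0$. If $w=1$ in $G$, this implication holds in every abelian category. If $w\neq1$, it fails over every field: take $M_i=kG$, and let $T$ be spanned by $(1,-w,0)$. Lemma~\ref{L.sub} now gives both undecidability assertions.

For the last assertion, use the presentation with the single generator $1$, and replace the hypotheses on $T$ by
\[
T\subseteq\Gamma^1_{12}+M_3,\qquad T\subseteq\Gamma^1_{23}+M_1,\qquad T\subseteq\Gamma^1_{13}+M_2 .
\]
These say that $T$ consists of triples $(x,y,z)$ with $y=-x$, $z=-y$ and $z=-x$. Over a field, this forces $T=0$ just when the characteristic is not $2$.
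\end{proof}

\section{Further notes}\label{S.notes}

\subsection{Limits of the theorems}

The class of categories in Theorem~\ref{T.double} cannot be enlarged among pointed regular categories, because the Short Five Lemma is itself a conjunction of chase lemmas.

That theorem does not extend to triple complexes, so the restriction to exactness lemmas in Theorem~\ref{T.triple} is a real one. At the origin of a triple complex, take the hypothesis $\Ker\delta_1\cap\Ker\delta_2=0$ and the conclusion
\[
\delta_2b=0,\ \ \delta_1c=0,\ \ \delta_3b=\delta_3c,\ \ \delta_1d=\delta_1b,\ \ \delta_2d=\delta_2c\quad\Longrightarrow\quad\delta_3d=0 .
\]
The premises give $d=b+c$ and $\delta_3d=2\delta_3b$, so this chase lemma holds in characteristic $2$. In other characteristics it fails for $k^2$, with the two projections and their sum as the $\delta_i$.

Infinite-dimensional spaces are needed in Theorem~\ref{T.triple}. The six positions $e_i$ and $e_i+e_j$ $(i\neq j)$ form a hexagon. Let all other objects be zero, and let five of the six arrows be isomorphisms and the sixth a monomorphism. The sixth must be an epimorphism if the spaces are finite-dimensional, but not in general.

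\subsection{Earlier work and sources}

The decomposition into squares and zigzags over a field is proved by Khovanov and Qi \cite{KQ} and by Stelzig \cite{St}. It makes the equivalence of (ii) and (iii) in Theorem~\ref{T.double} immediate for vector spaces; the content of that theorem is the passage to categories in which no decomposition exists. Grandis \cite{Gr} has developed universal models for distributive homological theories, in categories where all subobjects are normal. The iteration in the proof of Theorem~\ref{T.double} follows an argument of Auslander \cite{Au} on finite representation type, and uses a simple case of the lemma of Harada and Sai \cite{HS}.

Posur \cite{Po} proves diagram lemmas by computing in free abelian categories, and Mahboubi and Piquerez \cite{MP} give a first-order language for diagram chasing.

The sequence (\ref{d.Phi}) is the extended persistence of Cohen-Steiner, Edelsbrunner and Harer \cite{CEH}, whose relation with zigzags appears in \cite{CSM}. Filtrations like that of Lemma~\ref{L.filt}(b) are studied by Ghrist and Henselman-Petrusek \cite{GH}. Lemma~\ref{L.koszul} is a form of the Bernstein--Gelfand--Gelfand correspondence \cite{BGG}, and the freeness claim in its proof is a special case of what Bergman expects in \cite[\S8.1]{B}. The use of four coordinates in Lemma~\ref{L.sub} was suggested by the universality theorem of Billey and Vakil for four flags \cite{BV}. The coding of a group by subobjects in Theorem~\ref{T.five} is the classical one, used by Hutchinson \cite{Hu} and Lipshitz \cite{Li}.

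\subsection{Two questions}

Are exactness lemmas for four-fold complexes decidable? Our positive proof uses the fact that the layers of a triple complex are controlled by their bars. Our negative proof needs two coordinates for the rows, two for the columns, and one for the Koszul differential. Neither applies when $n=4$.

Does every exactness lemma for triple complexes that holds in abelian categories hold for groups? The proof of Theorem~\ref{T.triple} uses total complexes, which are not available there.

\end{document}
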